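\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bm,booktabs,float}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\x}{\bm x}\newcommand{\y}{\bm y}\newcommand{\bb}{\bm b}
\newcommand{\f}{\bm f}\newcommand{\g}{\bm g}\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}\newcommand{\bw}{\bm w}\newcommand{\z}{\bm z}
\newcommand{\bc}{\bm c}\newcommand{\bxi}{\bm\xi}\newcommand{\mT}{\mathcal T}
\newcommand{\Toep}{\operatorname{Toep}}\newcommand{\op}{\mathrm{op}}

\title{Sliding OMP for Super-Resolution with Optimal Sampling and Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the frequencies of $\y=\sum_{i=1}^s x_i\f(\tau_i)\in\mathbb C^{2n+1}$ from randomly observed entries. Han, Huang, Wang and Zhang showed that Sliding-OMP succeeds with $O(s^2\log n)$ entries if the minimum separation $\Delta$ satisfies $n\Delta\ge c$ for an unspecified constant $c$. We give a staged version of their algorithm that needs only $O(s\log n)$ entries. It makes exactly $s$ greedy selections, is stable under noise, and requires no assumption on the phases or the dynamic range of the amplitudes. With the usual correlation as its selection score it works for $n\Delta\ge c$. With a whitened score it works for $n\Delta\ge1+\epsilon$, for every fixed $\epsilon>0$. Both conditions are optimal: every method with failure probability $n^{-2}$ needs order $s\log n$ entries, and stable recovery is impossible for $n\Delta<1$.
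\end{abstract}

\section{Introduction}
\subsection{Super Resolution}
Let $n\ge2$, $N=2n+1$ and $e(v)=e^{2\pi jv}$, where $j^2=-1$. A spectrally sparse signal has the form
\[
\y=\sum_{i=1}^s x_i\f(\tau_i),\qquad \f(\tau)=\big(e(\ell\tau)\big)_{-n\le\ell\le n},
\]
with nonzero complex amplitudes $x_i$ and frequencies $\mT=\{\tau_1,\dots,\tau_s\}\subset[0,1)$. Differences of frequencies are taken modulo $1$ in $[-1/2,1/2)$. The separation is $\Delta=\min_{i\ne i'}|\tau_i-\tau_{i'}|$, with $\Delta=1$ if $s=1$. The task is to find $\mT$ from some of the entries of $\bb=\y+\bxi$, where $\bxi$ is a fixed noise vector with $\|\bxi\|_\infty\le\sigma$.

We use two sampling models. In the \emph{i.i.d.\ model}, $\bb$ is observed at $m$ independent uniform indices in $\{-n,\dots,n\}$. In the \emph{symmetric Bernoulli$(p)$ model} of \cite{HHWZ}, the sets $\{\ell,-\ell\}$, $0\le\ell\le n$, are observed independently with probability $p$.

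\subsection{OMP with Incomplete Measurements}
Orthogonal Matching Pursuit (OMP) repeatedly selects the atom most correlated with the residual. Over a continuous dictionary each selection is slightly inaccurate, and the error at a strong frequency can hide a weak one. The Sliding-OMP algorithm of Han, Huang, Wang and Zhang \cite{HHWZ} corrects this by refining the frequencies already found. They prove exact recovery after $s$ selections when $n\Delta\ge c$. The same holds with probability $1-n^{-2}$ in the Bernoulli model when $np\gtrsim s^2\log n$.

The factor $s^2$ comes from adding up $s$ kernel errors, each of size $\sqrt{\log n/(np)}$. Cancellation among them is hard to use because the residual depends on the samples. The same obstacle arises for OMP on a grid \cite{KR}. Convex methods have bounds that are nearly linear in $s$, but with extra logarithms. Table~\ref{tab} lists the closest results known to us.

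\begin{table}[H]\centering\small
\begin{tabular}{llll}
\toprule
Method & Hypothesis & Samples & Comment\\
\midrule
Sliding-OMP \cite{HHWZ} & $n\Delta\ge c$ & $s^2\log n$ & $\delta=n^{-2}$\\
Hard thresholding \cite{CWW} & incoherence & $s^2\log^2n$ & grows with condition number\\
Atomic norm \cite{TBSR} & $n\Delta\ge c$ & $s\log\frac s\delta\log\frac n\delta+\log^2\frac n\delta$ & random phases\\
BLASSO \cite{PKP} & $n\Delta\ge c$ & $s(\log s\log\frac s\delta+\log\frac n\delta)$ & nonuniform sampling law\\
Hankel nuclear norm \cite{CC} & incoherence & $s\log^4n$ & semidefinite program\\
\midrule
This paper & $n\Delta\ge1+\epsilon$ & $s\log\frac n\delta$ & optimal at $\delta=n^{-2}$\\
\bottomrule
\end{tabular}
\caption{Recovery from random entries with failure probability $\delta$, up to constants. Incoherence holds when $n\Delta\ge1+\epsilon$, by \eqref{eq-sieve} below.}\label{tab}
\end{table}

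\subsection{Contributions}
We modify Sliding-OMP so that both hypotheses of its recovery theorem become optimal. To our knowledge, this is the first off-the-grid guarantee for a tractable method that uses $O(s\log n)$ random entries and allows arbitrary amplitudes.

\subsubsection{The Staged Sliding-OMP Algorithm}
We work in the i.i.d.\ model. The first $\lceil m/2\rceil$ indices form the \emph{reserve} $\Omega_0$, a multiset that is reused throughout. The others form the \emph{pool}, which is read once, in order. For $\bv\in\mathbb C^N$ put
\[
\|\bv\|^2=\frac1N\sum_\ell|v_\ell|^2,\qquad
\|\bv\|_{\Omega_0}^2=\frac1{|\Omega_0|}\sum_{\ell\in\Omega_0}|v_\ell|^2,\qquad
\|\bv\|_\star=\sup_\tau\frac{|\f(\tau)^*\bv|}{N}.
\]
We also define
\[
\g(\tau)=\Big(\frac\ell n\,e(\ell\tau)\Big)_{|\ell|\le n},\qquad
\bu(\tau)=\frac{(e(r\tau))_{0\le r\le n}}{\sqrt{n+1}},\qquad
\Toep(\bv)=\frac{(v_{r-r'})_{0\le r,r'\le n}}{n+1},
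\]
so that $\Toep(\f(\tau))=\bu(\tau)\bu(\tau)^*$.

Algorithm~\ref{alg} keeps a list $\omega_1,\dots,\omega_t$ and records the stage $k_i$ at which $\omega_i$ was appended. It does not need to know $s$. Its constants $B,C_1,D,q_0$ depend only on $\epsilon$ and are fixed in Sections~\ref{sec-main} and \ref{sec-incomplete}.

\begin{algorithm}[H]
\textbf{Input:} samples of $\bb$, noise bound $\sigma$, stopping level $\gamma\ge0$, parameters $\epsilon,\delta$, rule C or W.\\
\textbf{Initialization:} $t\leftarrow0$, $\lambda_0\leftarrow\|\bb\|_{\Omega_0}+\sigma$.\\
\For{$k=1,2,\dots$ as long as $\lambda_k:=2^{-k}\lambda_0\ge\gamma$}{
$\tilde\y\leftarrow$ a minimizer of $\|\bb-\bv\|_{\Omega_0}$ over $\bv\in\operatorname{span}\{\f(\omega_i),\g(\omega_i):i\le t\}$.\\
$Q_k\leftarrow\sum_{i\le t}4^{k_i-k}$, \quad $R_k\leftarrow D\big(\|\bb-\tilde\y\|_{\Omega_0}+\sigma+\lambda_k\sqrt{Q_k}\big)$.\\
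$H\leftarrow\Toep\big(\tilde\y+\mathrm{Estimate}(\bb-\tilde\y,\,R_k,\,\lambda_k/4)\big)$.\\
Slide $\omega_1,\dots,\omega_t$, using $H$ and $\lambda=\lambda_k$.\\
\While{the rule selects a frequency $\omega$}{$t\leftarrow t+1$, $\omega_t\leftarrow\omega$, $k_t\leftarrow k$.}
}
\textbf{return} $\omega_1,\dots,\omega_t$.
\caption{Staged Sliding-OMP}\label{alg}
\end{algorithm}

\paragraph{Estimation:} If $R\le\eta$, then $\mathrm{Estimate}(\z,R,\eta)$ returns $\hat\z=0$ and uses no samples. Otherwise it reads the next $M=\lceil C_1(R/\eta)^2\log(n/\delta)\rceil$ indices $\ell_1,\dots,\ell_M$ of the pool and returns
\[
\hat\z=\frac NM\sum_{r=1}^M z_{\ell_r}\,\mathbf 1\{|z_{\ell_r}|\le 2R^2/\eta\}\,\bm e_{\ell_r},
\]
where $\bm e_\ell$ is a coordinate vector. The algorithm aborts if the pool runs out.

\paragraph{Rule C (correlation):} This rule also stores amplitudes $a_i$. Let $K(\tau)=|\bu(0)^*\bu(\tau)|^2$ be the Fej\'er kernel. The preconditioned correlation with the current residual is
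\[
h(\tau)=\bu(\tau)^*H\bu(\tau)-\sum_{i\le t}a_iK(\tau-\omega_i).
\]
Sliding is the simultaneous update
\begin{equation}\label{eq-slide}
a_i^+=a_i+h(\omega_i),\qquad \omega_i^+=\omega_i+\frac{\operatorname{Re}(h'(\omega_i)/a_i)}{|K''(0)|}.
\end{equation}
The rule then maximizes $|h|$ over $Bn$ equispaced points. If the maximum is at least $B\lambda$, it selects a maximizer $\omega$, with amplitude $h(\omega)$.

\paragraph{Rule W (whitened correlation):} This rule uses
\begin{equation}\label{eq-q}
q(\tau)^2=\lambda^2\,\bu(\tau)^*(HH^*+\lambda^2I)^{-1}\bu(\tau)
=\min_{\bw}\ \|\bu(\tau)-H\bw\|_2^2+\lambda^2\|\bw\|_2^2 ,\qquad q(\tau)>0.
\end{equation}
Sliding replaces each $\omega_i$ by a minimizer of $q$ on $\{|\tau-\omega_i|\le\frac1{4n}\}$. The rule then minimizes $q$ over the set of $\tau$ with $|\tau-\omega_i|\ge\frac1{2n}$ for all $i\le t$. If this set is nonempty and the minimum is at most $q_0$, it selects a minimizer.

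\subsubsection{Theoretical Results}
Write $\x(U)=(x_u)_{u\in U}$ for $U\subset[s]$. We read $\sigma^2/\gamma^2$ as $0$ when $\sigma=0$.

\begin{theorem}\label{thm-main}
There are absolute constants $C,c_0$ with the following property. Let $0<\epsilon\le1$, $0<\delta\le1/2$, $n\Delta\ge1+\epsilon$, $\gamma\ge4\|\bxi\|_\star$ and
\begin{equation}\label{eq-m}
C\epsilon^{-36}\Big(s+\frac{\sigma^2}{\gamma^2}\Big)\log\frac n\delta\le m\le N .
\end{equation}
With probability at least $1-\delta$, Algorithm~\ref{alg} with rule W never aborts, and each $\omega_i$ is matched to its own true frequency $\tau_{T(i)}$ so that after every stage $k$
\begin{equation}\label{eq-main}
|\omega_i-\tau_{T(i)}|\le\frac1n\min\Big\{\frac{A\lambda_k}{|x_{T(i)}|},\,10^{-3}\Big\}\quad(i\le t),\qquad
\|\x([s]\setminus T([t]))\|_\infty\le A\lambda_k .
\end{equation}
Here $A\le C\epsilon^{-15/2}$ and $\lambda_0\le3\|\x\|_2+2\sigma$. If $\gamma>0$, the output satisfies \eqref{eq-main} with $2\gamma$ in place of $\lambda_k$.

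The same holds for rule C, with $\epsilon=1$, whenever $n\Delta\ge c_0$. If all of $\bb$ is observed, take $\Omega_0=\{-n,\dots,n\}$ and $H=\Toep(\bb)$. The conclusions then hold deterministically, without \eqref{eq-m}.
\end{theorem}

Without noise we may take $\gamma=0$, and the number of samples does not depend on the accuracy reached.

\begin{corollary}\label{cor}
Let $\sigma=0$ and $n\Delta\ge1+\epsilon$. In the symmetric Bernoulli model with $np\ge C\epsilon^{-36}s\log n$, the following holds with probability at least $1-n^{-2}$. The algorithm with rule W makes exactly $s$ selections, and its list converges to $\mT$ with error $O(2^{-k})$ after $k$ stages. If $n\Delta\ge c_0$ and $np\ge Cs\log n$, the same is true of rule C.
\end{corollary}

As in \cite{HHWZ}, exact frequencies are the limit of the sliding iterations. In the Bernoulli model the observed entries are first converted into an i.i.d.\ sequence (Section~\ref{sec-proof}).

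\begin{remark}
If the entries of $\bxi$ are independent and centred, then $\|\bxi\|_\star\lesssim\sigma\sqrt{\log n/n}$ with high probability. For fixed $\epsilon$ and $\delta=n^{-2}$ one may then take $\gamma\asymp\sigma\sqrt{\log n/m}$. Every amplitude above a constant multiple of $\gamma$ is found, with frequency error $O(\gamma/(n|x_i|))$.
\end{remark}

The proof has two parts.

\paragraph{Localization from a coarse matrix:} A stage needs only $\|H-\Toep(\y)\|_\op\le\lambda_k$. This accuracy suffices to find all amplitudes well above $\lambda_k$ and to halve the error bound for those already found. For rule W we prove this without a gap in the singular values of $H$.

\paragraph{A summable sample budget:} Fresh samples at each stage remove the dependence problem. However, $s\log n$ samples per stage would be too many, since the number of stages is unbounded. The projection on the reserve lets stage $k$ use only about $\log n\cdot\sum_u|x_u|^2/\lambda_k^2$ samples, where $u$ runs over the frequencies not yet found, plus a summable remainder. Each such $u$ has $|x_u|\lesssim\lambda_k$. Its contributions therefore form a geometric series, and it costs $O(\log n)$ samples over the whole run.

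\subsection{Additional Results}
\subsubsection{Optimality}
The next theorem adapts two known obstructions, due to Cand\`es, Romberg and Tao \cite{CRT} and to Moitra \cite{Moitra}. We include the short proofs.

\begin{theorem}\label{thm-lower}
(a) Let $s\le n$ and $p\le1/2$. Suppose that, in the symmetric Bernoulli model, a method finds $\mT$ to within Hausdorff distance $1/(5s)$ with probability at least $1-\delta$, for every noiseless signal with $s$ frequencies and $\Delta=1/s$. Then $np\ge\frac s4\log\frac1{2\delta}$.

(b) Let $0<\epsilon\le1/2$ and $s\le n$. There are signals $\y,\y'$, each with $s$ frequencies, separation at least $(1-\epsilon)/n$ and $\|\x\|_\infty=1$, whose frequency sets are at least $1/(4n)$ apart, and for which
\[
\|\y-\y'\|_\infty\le2s\cos^{2s-1}(\pi\epsilon/2).
\]
\end{theorem}

Part (a) with $\delta=n^{-2}$ shows that the sample count of Corollary~\ref{cor} is optimal up to a factor depending on $\epsilon$. Part (b) shows that no method can achieve the final guarantee of Theorem~\ref{thm-main} under the hypothesis $n\Delta\ge1-\epsilon$ with $A$ independent of $s$, even from complete data.

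\subsubsection{Results without Sample Splitting}
Rule C can also be run directly on all $m$ samples $\ell_1,\dots,\ell_m$, as in \cite{HHWZ}. Let $\Omega_0$ consist of all of them, omit the computation of $\tilde\y$, $R_k$ and $H$, and use
\begin{equation}\label{eq-raw}
h(\tau)=\frac Nm\sum_{r=1}^m\frac{n+1-|\ell_r|}{(n+1)^2}\Big(\y-\sum_{i\le t}a_i\f(\omega_i)\Big)_{\ell_r}e(-\ell_r\tau).
\end{equation}

\begin{theorem}\label{thm-raw}
Let $\sigma=0$, $0<\delta\le1/2$, $n\Delta\ge c_0$ and $m\ge Cs\,(s+\log(n/\delta))$. With probability at least $1-\delta$, this version satisfies \eqref{eq-main} after every stage.
\end{theorem}

\subsection{Organization of the Paper}
Section~\ref{sec-main} analyzes selection and sliding. Section~\ref{sec-incomplete} treats the sampling and completes the proof of Theorem~\ref{thm-main}. Section~\ref{sec-add} proves the additional results. Section~\ref{sec-cost} gives the computational cost, and Section~\ref{sec-disc} discusses related work and open questions.

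\section{Proof of Main Results: Selection and Sliding}\label{sec-main}
\paragraph{Notation:} The letters $c,C$ and the $O(\cdot)$ notation denote absolute constants. We write $\|\cdot\|_2$ for the Euclidean norm. Let $V=(\bu(\tau_1),\dots,\bu(\tau_s))$ and $X=\operatorname{diag}(\x)$, so that $\Toep(\y)=VXV^*$. Let $P^\perp$ be the orthogonal projection onto the complement of the range of $V$. We relabel the true frequencies so that $T(i)=i$, and call the indices $u>t$ \emph{unmatched}.

\subsection{Conditioning}
We use the large sieve inequality of Montgomery and Vaughan \cite{MV}. For any set $\mathcal I$ of consecutive integers and any $\bm\alpha\in\mathbb C^s$,
\begin{equation}\label{eq-sieve}
(|\mathcal I|-\Delta^{-1})\|\bm\alpha\|_2^2\le\sum_{r\in\mathcal I}\Big|\sum_i\alpha_ie(r\tau_i)\Big|^2\le(|\mathcal I|+\Delta^{-1})\|\bm\alpha\|_2^2 .
\end{equation}
We have $\Toep(\bv)=\int_0^1(\f(\tau)^*\bv)\,\bu(\tau)\bu(\tau)^*d\tau$ and $\int_0^1\bu\bu^*d\tau=I/(n+1)$. These identities give the first bound below, and counting entries gives the second:
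\begin{equation}\label{eq-toep}
\|\Toep(\bv)\|_\op\le2\|\bv\|_\star,\qquad \|\Toep(\bv)\|_F\le\sqrt2\,\|\bv\| .
\end{equation}

\begin{lemma}\label{lem-cond}
There is an absolute $0<c_1\le1/2$ such that, if $n\Delta\ge1+\epsilon$ and $\kappa=c_1\epsilon^{3/2}$, then the least singular value of $V$ is at least $\kappa$, and
\[
\|P^\perp\bu(\tau)\|_2\ge\kappa\min\{1,\,n\operatorname{dist}(\tau,\mT)\}\quad\text{for all }\tau .
\]
\end{lemma}
The proof is in Appendix~\ref{app}. We now fix
\[
\rho=\kappa^2/1000,\qquad q_0=\kappa^2\rho/8 .
\]
For rule W we set $A=2/(\kappa q_0)$. For rule C we take $\epsilon=1$ and $A=2B$, with $B$ a large absolute integer chosen in Section~\ref{sec-C}. In both cases $A\ge60/\kappa^2$.

\subsection{The Stage Invariant}
We say that $(\mathrm I_k)$ holds if, after stage $k$, the list is matched to distinct true frequencies and
\[
n|\omega_i-\tau_i|\le\min\Big\{\frac{A\lambda_k}{|x_i|},\ \rho\,2^{k_i-k}\Big\}\quad(i\le t),\qquad |x_u|\le A\lambda_k\quad(u>t).
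\]
This implies \eqref{eq-main}. The list is initially empty, so $(\mathrm I_0)$ says that $\|\x\|_\infty\le A\lambda_0$.

\begin{proposition}\label{prop-stage}
Assume $(\mathrm I_0)$, and assume that $\|H-\Toep(\y)\|_\op\le\lambda_{k'}$ at each stage $k'\le k$. Then $(\mathrm I_k)$ holds for rule W if $n\Delta\ge1+\epsilon$, and for rule C if $n\Delta\ge c_0$.
\end{proposition}

\subsection{Analysis of Rule W}
\begin{lemma}\label{lem-q}
Suppose $\|H-VXV^*\|_\op\le\lambda$.
\begin{enumerate}
\item[(i)] For every $i$ we have $q(\tau_i)\le2\lambda/(\kappa|x_i|)$.
\item[(ii)] If $q(\tau)\le\kappa^2/40$ and $\tau_i$ is a true frequency nearest to $\tau$, then $n|\tau-\tau_i|\le2q(\tau)/\kappa$ and $|x_i|\ge\lambda/(2q(\tau))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $\bw=V(V^*V)^{-1}\bm e_i/x_i$. Then $VXV^*\bw=\bu(\tau_i)$ and $\|\bw\|_2\le1/(\kappa|x_i|)$. By \eqref{eq-q}, $q(\tau_i)^2\le2\lambda^2\|\bw\|_2^2$.

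(ii) Put $q=q(\tau)$ and let $\bw$ attain the minimum in \eqref{eq-q}. Then $\lambda\|\bw\|_2\le q$ and
\[
\|\bu(\tau)-VXV^*\bw\|_2\le\|\bu(\tau)-H\bw\|_2+\lambda\|\bw\|_2\le2q .
\]
Since $2q<\kappa$, Lemma~\ref{lem-cond} gives $n|\tau-\tau_i|\le2q/\kappa$. Also $\|\bu(\tau)-\bu(\tau_i)\|_2\le2\pi n|\tau-\tau_i|$, so
\[
\kappa\|\bm e_i-XV^*\bw\|_2\le\|\bu(\tau_i)-VXV^*\bw\|_2\le2q+4\pi q/\kappa\le\kappa/2 .
\]
The $i$-th coordinate gives $|x_i|\,|\bu(\tau_i)^*\bw|\ge1/2$. Hence $|x_i|\,q/\lambda\ge|x_i|\,\|\bw\|_2\ge1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stage} for rule W]
We use induction on $k$ and also maintain
\begin{equation}\label{eq-birth}
|x_i|\ge\lambda_{k_i}/(2q_0)\qquad(i\le t).
\end{equation}

\textbf{Sliding.} The point $\tau_i$ lies in the search interval of $\omega_i$. So the new point $\omega_i^+$ satisfies
\[
q(\omega_i^+)\le q(\tau_i)\le 4q_0/\kappa\le\kappa^2/40,
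\]
by Lemma~\ref{lem-q}(i) and \eqref{eq-birth}. Its nearest true frequency is $\tau_i$, because $n|\omega_i^+-\tau_i|\le\frac14+\rho<\frac12$. Both parts of Lemma~\ref{lem-q} now give
\begin{equation}\label{eq-Werr}
n|\omega_i^+-\tau_i|\le\frac{2q(\tau_i)}\kappa\le\frac{4\lambda_k}{\kappa^2|x_i|}\le\frac{8q_0}{\kappa^2}2^{k_i-k}=\rho\,2^{k_i-k}.
\end{equation}
Since $A\ge4/\kappa^2$, this is the bound required in $(\mathrm I_k)$.

\textbf{Selection.} Every unmatched $\tau_u$ is feasible, since its distance from the list is at least $(1-\rho)/n$. Suppose $\omega$ is selected, and let $\tau_u$ be its nearest true frequency. Lemma~\ref{lem-q}(ii) gives $n|\omega-\tau_u|\le\rho$ and $|x_u|\ge\lambda_k/(2q_0)$, which is \eqref{eq-birth}. The index $u$ is unmatched, since otherwise $n|\omega-\omega_u|\le2\rho<\frac12$. Hence $q(\omega)\le q(\tau_u)$, and \eqref{eq-Werr} holds for the new entry as well.

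\textbf{End of the stage.} Each selection matches a new index, so the loop stops. Every unmatched $u$ then has $q(\tau_u)>q_0$, and Lemma~\ref{lem-q}(i) gives $|x_u|\le A\lambda_k$.
\end{proof}

\subsection{Analysis of Rule C}\label{sec-C}
The Fej\'er kernel is real and even, with $0\le K\le K(0)=1$ and $K''(0)=-\frac{2\pi^2}3n(n+2)$. It also satisfies (see Appendix~\ref{app})
\begin{equation}\label{eq-fejer}
|K^{(r)}(\tau)|\le Cn^r\min\{1,(n\tau)^{-2}\}\quad(0\le r\le3),\qquad 1-K(\tau)\ge c\min\{1,n^2\tau^2\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-stage} for rule C]
We choose a small absolute $\beta\le\rho/2$, and then large $B$ and $c_0\ge2$. The constants $C$ in this proof do not depend on these choices. Put $\theta_k=B\lambda_k$ and $E_i=|a_i-x_i|+n|x_i||\omega_i-\tau_i|$. We prove by induction that after stage $k$
\begin{equation}\label{eq-Cinv}
E_i\le\beta\theta_k,\quad |x_i|\ge\theta_{k_i}/2\quad(i\le t),\qquad |x_u|\le2\theta_k\quad(u>t).
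\end{equation}
This implies $(\mathrm I_k)$, and for $k=0$ it is $(\mathrm I_0)$. Write $\theta=\theta_k$, $\lambda=\lambda_k$ and $\Gamma=\beta^3\theta$. At the start of stage $k$,
\begin{equation}\label{eq-H}
E_i\le2\beta\theta,\quad|x_i|\ge\theta/2\quad(i\le t),\qquad|x_u|\le4\theta\quad(u>t),
\end{equation}
and the steps below preserve these bounds. In particular, $E_i\le4\beta|x_i|$ and $n|\omega_i-\tau_i|\le4\beta$.

\textbf{Interference.} Let $h_i(\tau)=x_iK(\tau-\tau_i)-a_iK(\tau-\omega_i)$, omitting the second term if $i$ is unmatched. The assumption on $H$ enters only through
\begin{equation}\label{eq-noise}
\Big|h-\sum_{i\le s}h_i\Big|\le\lambda,\qquad\Big|h'-\sum_{i\le s}h_i'\Big|\le4\pi n\lambda ,
\end{equation}
where the second bound uses $\|\bu'\|_2\le2\pi n$. By \eqref{eq-fejer} and the mean value theorem, a matched index satisfies
\[
|h_i(\tau)|+n^{-1}|h_i'(\tau)|\le CE_i\min\{1,(n|\tau-\tau_i|)^{-2}\}.
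\]
An unmatched index satisfies the same bound with $\theta$ in place of $E_i$. Fix $\tau$, and let $\tau_u$ be a nearest true frequency. The $r$-th nearest of the others is at distance at least $r\Delta/2$ from $\tau$. Therefore, for large $B$ and $c_0$,
\begin{equation}\label{eq-int}
|h(\tau)-h_u(\tau)|+n^{-1}|h'(\tau)-h_u'(\tau)|\le C\big(\theta(n\Delta)^{-2}+\lambda\big)\le\Gamma .
\end{equation}

\textbf{Sliding.} Put $d=\tau_i-\omega_i$. Taylor's formula and \eqref{eq-int} give
\[
h(\omega_i)=x_i-a_i+O(|x_i|n^2d^2+\Gamma),\qquad
h'(\omega_i)=x_i|K''(0)|\,d+O(|x_i|n^3d^2+n\Gamma).
\]
Also $x_i/a_i=1+O(E_i/|x_i|)$. Substituting in \eqref{eq-slide}, we get
\[
E_i^+\le C\big(E_i^2/|x_i|+\Gamma\big)\le C(8\beta^2+\beta^3)\theta\le\beta\theta .
\]

\textbf{Selection.} Let $u$ be unmatched. At the grid point $\tau$ nearest to $\tau_u$ we have $|x_u|(1-K(\tau-\tau_u))\le C\theta/B^2\le\Gamma$. By \eqref{eq-int},
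\begin{equation}\label{eq-grid}
\max_{\rm grid}|h|\ge|x_u|-2\Gamma .
\end{equation}
Now suppose $\omega$ is selected, and let $\tau_u$ be its nearest true frequency. If $u$ were matched, we would have $|h(\omega)|\le C\beta\theta+\Gamma<\theta$. So $u$ is unmatched, and
\[
|x_u|K(\omega-\tau_u)+\Gamma\ge|h(\omega)|\ge\max\{\theta,\,|x_u|-2\Gamma\}.
\]
It follows that $|x_u|\ge\theta/2$ and $|x_u|(1-K(\omega-\tau_u))\le3\Gamma$. Hence $|h(\omega)-x_u|\le4\Gamma$, and $n|\omega-\tau_u|\le C\beta^{3/2}$ by \eqref{eq-fejer}. The new entry has $E_u\le C\beta^{3/2}\theta\le\beta\theta$.

\textbf{End of the stage.} Each selection matches a new index, so the loop stops. Then \eqref{eq-grid} gives $|x_u|\le\theta+2\Gamma\le2\theta$ for every unmatched $u$. This proves \eqref{eq-Cinv}.
\end{proof}

\section{Analysis with Incomplete Measurements}\label{sec-incomplete}
Set $D=11000A/\kappa^2$. Let $S$ be the operator that multiplies the $\ell$-th entry by $\ell/n$. Then $S\f=\g$, and $S$ is a contraction for both $\|\cdot\|$ and $\|\cdot\|_{\Omega_0}$. We write $\|\cdot\|_\bullet$ for either of these two.

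\subsection{Uniform Concentration on the Reserve}
For $\bm\omega\in[0,1)^s$ and $\bc=(\bm\alpha,\bm\alpha')\in\mathbb C^{2s}$, put $\Phi_{\bm\omega}\bc=\sum_i\big(\alpha_i\f(\omega_i)+\alpha_i'\g(\omega_i)\big)$.

\begin{lemma}\label{lem-reserve}
Suppose $n\Delta\ge1+\epsilon$ and $|\Omega_0|\ge C\kappa^{-4}s\log(n/\delta)$. With probability at least $1-\delta/2$, for all $\bc$ and all $\bm\omega$ with $n\max_i|\omega_i-\tau_i|\le\rho$,
\begin{equation}\label{eq-rip}
\frac{\kappa^2}{60}\|\bc\|_2\le\|\Phi_{\bm\omega}\bc\|_\bullet\le3\|\bc\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1: complete data at the true frequencies.} Let $\z=\Phi_{\bm\tau}\bc$ and $\Lambda=\operatorname{diag}(r/n)_{0\le r\le n}$. Since $\Toep(\g)=\Lambda\bu\bu^*-\bu\bu^*\Lambda$, we have
\[
P^\perp\Toep(\z)=P^\perp\Lambda V\operatorname{diag}(\bm\alpha')V^* .
\]
Let $\tau\to\tau_i$ in Lemma~\ref{lem-cond} and use $\bu'=2\pi jn\Lambda\bu$. This gives $\|P^\perp\Lambda\bu(\tau_i)\|_2\ge\kappa/(2\pi)$. Taking Frobenius norms and using \eqref{eq-toep}, we get
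\[
\sqrt2\,\|\z\|\ge\frac{\kappa^2}{2\pi}\|\bm\alpha'\|_2,\qquad\text{so}\qquad\|\bm\alpha'\|_2\le9\kappa^{-2}\|\z\| .
\]
By \eqref{eq-sieve}, $\|\sum_i\alpha_i\f(\tau_i)\|^2$ lies between $\frac12\|\bm\alpha\|_2^2$ and $\frac32\|\bm\alpha\|_2^2$. Since $\g=S\f$, also $\|\sum_i\alpha_i'\g(\tau_i)\|^2\le\frac32\|\bm\alpha'\|_2^2$. Hence $\|\bm\alpha\|_2\le\sqrt2\|\z\|+\sqrt3\|\bm\alpha'\|_2\le18\kappa^{-2}\|\z\|$, and
\[
\frac{\kappa^2}{21}\|\bc\|_2\le\|\Phi_{\bm\tau}\bc\|\le\sqrt3\,\|\bc\|_2 .
\]

\textbf{Step 2: sampling.} We use the matrix Chernoff bound \cite{Tropp}. Take $m_0$ i.i.d.\ positive semidefinite $d\times d$ matrices with mean $I$ and norm at most $J$. Their average has spectrum in $[\frac12,\frac32]$, except with probability $2d\,e^{-m_0/(12J)}$.

Let $\phi_\ell$ be the $\ell$-th row of $\Phi_{\bm\tau}$, and let $G=\mathbb E\,\phi_\ell^*\phi_\ell$ for uniform $\ell$. Since $\|\phi_\ell\|_2^2\le2s$, Step 1 shows that $G^{-1/2}\phi_\ell^*\phi_\ell G^{-1/2}$ has norm at most $882s\kappa^{-4}$. Also $s\le n$. So with probability at least $1-\delta/2$,
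\[
\frac{\kappa^2}{30}\|\bc\|_2\le\|\Phi_{\bm\tau}\bc\|_\bullet\le2.2\,\|\bc\|_2\qquad\text{for all }\bc .
\]

\textbf{Step 3: nearby frequencies.} Let $\bc^{(r)}$ be $\bc$ with $\alpha_i$ and $\alpha_i'$ multiplied by $(n(\omega_i-\tau_i))^r$. Then
\[
\Phi_{\bm\omega}\bc-\Phi_{\bm\tau}\bc=\sum_{r\ge1}\frac{(2\pi jS)^r}{r!}\Phi_{\bm\tau}\bc^{(r)} .
\]
In either norm this is at most $2.2(e^{2\pi\rho}-1)\|\bc\|_2\le0.014\,\kappa^2\|\bc\|_2$, which proves \eqref{eq-rip}.
\end{proof}

\subsection{The Projection Step}
Lemma~\ref{lem-reserve} is uniform in $\bm\omega$, so it applies even though the list depends on the reserve.

\begin{lemma}\label{lem-proj}
Assume \eqref{eq-rip} and $(\mathrm I_{k-1})$. Let $U_k$ be the set of unmatched indices at the start of stage $k$. Then
\[
\|\bb-\tilde\y\|\le R_k\le D\big(2\sigma+61A\lambda_k\sqrt{Q_k}+3\|\x(U_k)\|_2\big).
\]
\end{lemma}
\begin{proof}
Complete the list by setting $\omega_u=\tau_u$ for $u\in U_k$, and put $d_i=n(\tau_i-\omega_i)$. Expanding each $\f(\tau_i)$ about $\omega_i$ gives $\y=\Phi_{\bm\omega}\bc+\bw$, where $\alpha_i=x_i$, $\alpha_i'=2\pi jd_ix_i$ and
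\[
\bw=\sum_{r\ge2}\frac{(2\pi jS)^r}{r!}\sum_{i\le t}x_id_i^r\f(\omega_i).
\]
The two bounds in $(\mathrm I_{k-1})$ give $|x_i|d_i^2\le2A\lambda_k\cdot2\rho\,2^{k_i-k}\le A\lambda_k2^{k_i-k}$. By \eqref{eq-rip},
\[
\|\bw\|_\bullet\le3\cdot2\pi^2e^{2\pi\rho}\Big(\sum_{i\le t}|x_i|^2d_i^4\Big)^{1/2}\le W:=60A\lambda_k\sqrt{Q_k}.
\]
Let $r_k=\|\bb-\tilde\y\|_{\Omega_0}$. The part of $\Phi_{\bm\omega}\bc$ with $i\le t$ is a competitor in the minimization that defines $\tilde\y$. So $r_k\le\sigma+W+3\|\x(U_k)\|_2$, which proves the upper bound on $R_k$.

The vector $\Phi_{\bm\omega}\bc-\tilde\y$ lies in the range of $\Phi_{\bm\omega}$. By \eqref{eq-rip},
\[
\|\Phi_{\bm\omega}\bc-\tilde\y\|\le180\kappa^{-2}\|\Phi_{\bm\omega}\bc-\tilde\y\|_{\Omega_0}\le180\kappa^{-2}(r_k+\sigma+W).
\]
Adding $\bw+\bxi$ gives $\|\bb-\tilde\y\|\le181\kappa^{-2}(r_k+\sigma+W)\le R_k$.
\end{proof}

\subsection{The Estimation Step}
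\begin{lemma}\label{lem-est}
Let $C_1\ge1$ be a large absolute constant. If $\z$ is fixed and $\|\z\|\le R$, then $\hat\z=\mathrm{Estimate}(\z,R,\eta)$ satisfies $\|\hat\z-\z\|_\star\le\eta$, except with probability at most $\delta/(2N)$.
\end{lemma}
\begin{proof}
If $R\le\eta$, then $\|\z\|_\star\le\|\z\|\le\eta$. Otherwise let $\z^\circ$ be $\z$ with the entries of modulus above $2R^2/\eta$ set to zero. Then
\[
\|\z-\z^\circ\|_\star\le\frac1N\sum_\ell\frac{|z_\ell|^2}{2R^2/\eta}\le\frac\eta2 .
\]
Let $\psi(\tau)=N^{-1}\f(\tau)^*(\hat\z-\z^\circ)$. For fixed $\tau$ this is the centred average of the $M$ independent variables $z^\circ_{\ell_r}e(-\ell_r\tau)$. They are bounded by $2R^2/\eta$ and have second moment at most $R^2$. Bernstein's tail inequality, applied to the real and imaginary parts, gives
\[
\mathbb P\big(|\psi(\tau)|>\eta/4\big)\le4e^{-cM\eta^2/R^2}.
\]
Since $\psi$ is a trigonometric polynomial of degree at most $n$, we have $\|\psi'\|_\infty\le2\pi n\|\psi\|_\infty$. So $\|\psi\|_\infty$ is at most twice the maximum of $|\psi|$ over $13n$ equispaced points. Therefore $\|\hat\z-\z^\circ\|_\star\le\eta/2$, except with probability $52n(\delta/n)^{cC_1}\le\delta/(2N)$.
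\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor}}\label{sec-proof}
\begin{proof}[Proof of Theorem~\ref{thm-main}]
\textbf{The good event.} Extend the pool to an infinite i.i.d.\ sequence. The arguments of each call to Estimate depend only on the reserve and on the indices read before that call. Conditionally on these, the new batch is i.i.d.\ uniform. At most $m\le N$ nonempty batches are read, and an empty batch cannot violate Lemma~\ref{lem-est}. So with probability at least $1-\delta$, the bound \eqref{eq-rip} holds and every completed call with $\|\z\|\le R$ returns $\|\hat\z-\z\|_\star\le\eta$. We work on this event.

\textbf{Initialization.} By \eqref{eq-rip}, $\frac{\kappa^2}{60}\|\x\|_2\le\|\y\|_{\Omega_0}\le\lambda_0\le3\|\x\|_2+2\sigma$. Since $A\ge60/\kappa^2$, this gives $(\mathrm I_0)$.

\textbf{The budget.} Suppose that $(\mathrm I_0),\dots,(\mathrm I_{k-1})$ hold and $\lambda_k\ge\gamma$. A stage $l\le k$ requests either no samples or at most $32C_1(R_l/\lambda_l)^2\log(n/\delta)$. By Lemma~\ref{lem-proj},
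\[
\sum_{l\le k}\frac{R_l^2}{\lambda_l^2}\le CD^2\Big(\sum_{l\le k}\frac{\sigma^2}{\lambda_l^2}+A^2\sum_{l\le k}Q_l+\sum_{u=1}^s\ \sum_{l\le k:\,u\in U_l}\frac{|x_u|^2}{\lambda_l^2}\Big).
\]
All three sums are geometric.
\begin{itemize}
\item The first is at most $\frac43\sigma^2/\gamma^2$, because $\lambda_k\ge\gamma$.
\item Each list entry contributes at most $\sum_{l>k_i}4^{k_i-l}=\frac13$ to $\sum_lQ_l$, and there are at most $s$ entries.
\item If $u\in U_l$, then $|x_u|\le2A\lambda_l$. So the inner sum for each $u$ is at most $\frac{16}3A^2$.
\end{itemize}
The total request through stage $k$ is therefore at most $CD^2A^2(s+\sigma^2/\gamma^2)\log(n/\delta)$. Since $D^2A^2=O(\kappa^{-24})=O(\epsilon^{-36})$, condition \eqref{eq-m} ensures that stage $k$ does not abort.

\textbf{The inductive step.} By Lemma~\ref{lem-proj}, the vector $\z=\bb-\tilde\y$ has $\|\z\|\le R_k$. Hence
\[
\|\tilde\y+\hat\z-\y\|_\star\le\|\hat\z-\z\|_\star+\|\bxi\|_\star\le\lambda_k/4+\gamma/4\le\lambda_k/2 .
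\]
By \eqref{eq-toep}, $\|H-\Toep(\y)\|_\op\le\lambda_k$, and Proposition~\ref{prop-stage} gives $(\mathrm I_k)$. If $\gamma>0$, the last level reached is below $2\gamma$, which gives the claim about the output.

With complete data, \eqref{eq-sieve} gives $(\mathrm I_0)$ and the bound on $\lambda_0$. Moreover $\|\Toep(\bb)-\Toep(\y)\|_\op\le2\|\bxi\|_\star\le\lambda_k$ at every stage, so Proposition~\ref{prop-stage} applies directly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Consider independent Poisson$(p/2)$ multiplicities on $\{-n,\dots,n\}$. Each set $\{\ell,-\ell\}$ has positive total multiplicity with some probability $p_\ell\le1-e^{-p}\le p$. We can generate these multiplicities inside the observed set. Keep each observed $\{\ell,-\ell\}$ with probability $p_\ell/p$, and draw its multiplicities conditioned on a positive total.

Listed in random order, the resulting indices form an i.i.d.\ uniform sequence whose length is Poisson$(pN/2)$. The length is at least $m=\lfloor pN/4\rfloor$, except with probability $e^{-pN/16}\le n^{-2}/2$. Apply Theorem~\ref{thm-main} with $\sigma=\gamma=0$ and $\delta=n^{-2}/2$. Once $A\lambda_k<\min_i|x_i|$, all $s$ frequencies are matched, and \eqref{eq-main} gives the convergence.
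\end{proof}

\section{Proof of Additional Results}\label{sec-add}
\begin{proof}[Proof of Theorem~\ref{thm-lower}]
(a) Take unit amplitudes on $\{i/s:0\le i<s\}$, and on the translate of this set by $1/(2s)$. Both signals vanish at every index not divisible by $s$. No multiple of $s$ is observed with probability
\[
(1-p)^{\lfloor n/s\rfloor+1}\ge e^{-4np/s}.
\]
On this event the two data sets coincide, and no output is correct for both signals. Hence $2\delta\ge e^{-4np/s}$.

(b) Put $d=(1-\epsilon)/n$ and $r=2s-1$. For $|\ell|\le n$, the expression
\[
\Big(\frac{1-e(\ell d/2)}2\Big)^r=\sum_{i=0}^r(-1)^i2^{-r}\binom ri\,e(\ell id/2)
\]
has modulus $|\sin(\pi\ell d/2)|^r\le\cos^r(\pi\epsilon/2)$. The even terms and the negated odd terms define two signals with $s$ frequencies each. Since $sd\le1$, each has separation at least $d$, and their frequency sets are $d/2\ge1/(4n)$ apart. Both have largest amplitude $2^{-r}\binom rs\ge1/(2s)$. Dividing by this number proves the claim.
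\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-raw}]
Lemma~\ref{lem-reserve} gives $(\mathrm I_0)$ with probability at least $1-\delta/2$. By Section~\ref{sec-C}, it remains to show that \eqref{eq-H} implies \eqref{eq-noise} for the function \eqref{eq-raw}. Put
\[
\mathcal E(\tau)=\frac Nm\sum_{r=1}^m\frac{n+1-|\ell_r|}{(n+1)^2}\,e(-\ell_r\tau)-K(\tau),\qquad Z=\sup_\tau\sum_{i=1}^s|\mathcal E(\tau-\tau_i)| .
\]
Then $Z\le\sqrt2\max_\zeta\sup_\tau|\sum_i\zeta_i\mathcal E(\tau-\tau_i)|$, with $\zeta$ ranging over $\{\pm1,\pm j\}^s$. For fixed $\zeta$ and $\tau$, the sum is a centred average of $m$ independent variables. They are bounded by $2s$, and have second moment at most $6s$ by \eqref{eq-sieve}. As in Lemma~\ref{lem-est}, for $0<\eta\le1$,
\[
\mathbb P(Z>\eta)\le4^s\cdot52n\,e^{-cm\eta^2/s}.
\]
For $\eta=1/(4e^{2\pi}B)$ this is at most $\delta/2$, by the assumption on $m$.

Apply $\|\psi'\|_\infty\le2\pi n\|\psi\|_\infty$ repeatedly to $\psi=\sum_i\zeta_i\mathcal E(\cdot-\tau_i)$, with arbitrary unimodular $\zeta_i$. This gives $\sum_i|\mathcal E^{(r)}(\tau-\tau_i)|\le(2\pi n)^rZ$ for all $r$ and $\tau$. With $a_u=0$ for unmatched $u$, Taylor expansion gives
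\[
h(\tau)-\sum_ih_i(\tau)=\sum_i(x_i-a_i)\mathcal E(\tau-\tau_i)-\sum_{r\ge1}\frac1{r!}\sum_{i\le t}a_i(\tau_i-\omega_i)^r\mathcal E^{(r)}(\tau-\tau_i).
\]
Under \eqref{eq-H}, both $|x_i-a_i|$ and $|a_i|(n|\tau_i-\omega_i|)^r$ are at most $4\theta$. So on $\{Z\le\eta\}$ the left side has modulus at most $4e^{2\pi}\theta Z\le\lambda$. It is a trigonometric polynomial of degree at most $n$, so its derivative is bounded by $2\pi n\lambda$. This is \eqref{eq-noise}.
\end{proof}

\section{Implementation and Computational Complexity}\label{sec-cost}
Reaching level $\gamma$ takes about $\log_2(\lambda_0/\gamma)$ stages. With rule C the matrix $H$ is never formed, since $\bu^*H\bu$ is a Fej\'er-weighted Fourier sum. A stage then costs $O(n\log n+ns+ms^2)$ operations, for the FFT, sliding, selection and least squares.

With rule W a stage also inverts one matrix of size $n+1$. The function $q^2$ is a trigonometric polynomial of degree at most $n$. Its minima on arcs are therefore found among the endpoints and the zeros of its derivative. We have not tried to optimize the constants or the powers of $\epsilon$.

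\section{Other Related Works \& Discussion}\label{sec-disc}
\paragraph{Origins of the ingredients} Sliding, preconditioning and the amplitude-weighted error come from \cite{HHWZ}. The update \eqref{eq-slide} is close to Newtonized OMP \cite{MRM}, and derivative atoms appear in continuous basis pursuit \cite{ETS}. Rule W is a regularized Capon spectrum \cite{Capon}. With complete data, subspace methods were already known to be stable near the Rayleigh limit \cite{LF,Moitra}, so the threshold $n\Delta>1$ is not new in that setting.

Drawing fresh samples for successive residuals is the idea of the golfing scheme \cite{Gross}, and geometrically varying budgets are used in sparse Fourier transforms \cite{HIKP}. Truncation is a standard device in mean estimation \cite{LM}. The closest scheme to ours is that of Nakos, Song and Wang \cite{NSW}. It halves an $\ell_\infty$ error level by level, for frequencies on a grid, and uses $O(s\log s\log n)$ uniform samples. What we add is the combination of a reused projection with batches sized by the residual energy, which makes the total linear in $s$.

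\paragraph{Other measurement models} Sparse Fourier algorithms such as \cite{IK,PS} choose structured sample locations. The recent Hankel methods of \cite{WCXY1,WCXY2} treat compressive linear measurements, such as Gaussian ones. Neither line of work covers independently observed entries.

\paragraph{Open questions} Our $O(s\log n)$ bound is for a modified algorithm. We do not know whether the original Sliding-OMP attains it. Without sample splitting we prove only Theorem~\ref{thm-raw}, which has the optimal order when $s\lesssim\log n$. Also, Theorem~\ref{thm-lower}(b) concerns stability. It leaves open whether an efficient method can recover noiseless signals with $n\Delta\le1$ from $O(s\log n)$ random entries.

\begin{thebibliography}{99}\small
\bibitem{CWW} J.-F. Cai, T. Wang, K. Wei. Fast and provable algorithms for spectrally sparse signal reconstruction via low-rank Hankel matrix completion. \emph{Appl. Comput. Harmon. Anal.} 46, 2019.
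\bibitem{CRT} E. Cand\`es, J. Romberg, T. Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. \emph{IEEE Trans. Inf. Theory} 52, 2006.
\bibitem{Capon} J. Capon. High-resolution frequency-wavenumber spectrum analysis. \emph{Proc. IEEE} 57, 1969.
\bibitem{CC} Y. Chen, Y. Chi. Robust spectral compressed sensing via structured matrix completion. \emph{IEEE Trans. Inf. Theory} 60, 2014.
\bibitem{ETS} C. Ekanadham, D. Tranchina, E. Simoncelli. Recovery of sparse translation-invariant signals with continuous basis pursuit. \emph{IEEE Trans. Signal Process.} 59, 2011.
\bibitem{Gross} D. Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inf. Theory} 57, 2011.
\bibitem{HHWZ} Y. Han, Z. Huang, Y. Wang, R. Zhang. Performance analysis of OMP in super-resolution. arXiv:2208.09111, 2022.
\bibitem{Haraux} A. Haraux. S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire. \emph{J. Math. Pures Appl.} 68, 1989.
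\bibitem{HIKP} H. Hassanieh, P. Indyk, D. Katabi, E. Price. Nearly optimal sparse Fourier transform. \emph{STOC}, 2012.
\bibitem{IK} P. Indyk, M. Kapralov. Sample-optimal Fourier sampling in any constant dimension. \emph{FOCS}, 2014.
\bibitem{KR} S. Kunis, H. Rauhut. Random sampling of sparse trigonometric polynomials II: orthogonal matching pursuit versus basis pursuit. \emph{Found. Comput. Math.} 8, 2008.
\bibitem{LF} W. Liao, A. Fannjiang. MUSIC for single-snapshot spectral estimation: stability and super-resolution. \emph{Appl. Comput. Harmon. Anal.} 40, 2016.
\bibitem{LM} G. Lugosi, S. Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. \emph{Found. Comput. Math.} 19, 2019.
\bibitem{MRM} B. Mamandipoor, D. Ramasamy, U. Madhow. Newtonized orthogonal matching pursuit: frequency estimation over the continuum. \emph{IEEE Trans. Signal Process.} 64, 2016.
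\bibitem{Moitra} A. Moitra. Super-resolution, extremal functions and the condition number of Vandermonde matrices. \emph{STOC}, 2015.
\bibitem{MV} H. Montgomery, R. Vaughan. Hilbert's inequality. \emph{J. London Math. Soc.} (2) 8, 1974.
\bibitem{NSW} V. Nakos, Z. Song, Z. Wang. (Nearly) sample-optimal sparse Fourier transform in any dimension; RIPless and filterless. \emph{FOCS}, 2019.
\bibitem{PKP} C. Poon, N. Keriven, G. Peyr\'e. The geometry of off-the-grid compressed sensing. arXiv:1802.08464.
\bibitem{PS} E. Price, Z. Song. A robust sparse Fourier transform in the continuous setting. \emph{FOCS}, 2015.
\bibitem{TBSR} G. Tang, B. Bhaskar, P. Shah, B. Recht. Compressed sensing off the grid. \emph{IEEE Trans. Inf. Theory} 59, 2013.
\bibitem{Tropp} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{WCXY1} X. Wu, J.-F. Cai, Z. Xu, Z. Yang. Lifted restricted isometry property and fast algorithm for spectral compressed sensing with near-rank-optimal sample complexity. arXiv:2610.18032, 2026.
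\bibitem{WCXY2} X. Wu, J.-F. Cai, Z. Xu, Z. Yang. Superfast spectral compressed sensing with quadratic convergence. arXiv:2610.21068, 2026.
\end{thebibliography}

\appendix
\section{Auxiliary Results}\label{app}
For an integer $J\ge2$ let $F_J(\tau)=J^{-1}\sum_{r=0}^{J-1}e(r\tau)$. Summing the geometric series gives $|F_J(\tau)|\le1/(2J|\tau|)$ for $0<|\tau|\le1/2$.

\subsection{Proof of Lemma~\ref{lem-cond}}
By \eqref{eq-sieve}, the spectrum of $V^*V$ lies in $[\epsilon/2,2]$. This proves the first claim. For the second we use Haraux's device \cite{Haraux} of filtering out one frequency. We need the bound
\begin{equation}\label{eq-filter}
|1-F_J(\tau)|\ge\tfrac1{162}\min\{1,J|\tau|\}\qquad(|\tau|\le1/2),
\end{equation}
which we check in three cases.
\begin{itemize}
\item If $J|\tau|\ge1$, then $|F_J(\tau)|\le1/2$.
\item If $J|\tau|\le1/4$, then $\sin(2\pi r|\tau|)\ge4r|\tau|$ for $r<J$. So $|\operatorname{Im}F_J(\tau)|\ge2(J-1)|\tau|\ge J|\tau|$.
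\item Otherwise use $1-\cos(2\pi r\tau)\ge8r^2\tau^2$ for $r\le\lfloor J/2\rfloor$. Since $\lfloor J/2\rfloor\ge J/3$, this gives $\operatorname{Re}(1-F_J(\tau))\ge8(J\tau)^2/81\ge1/162$.
\end{itemize}

After a modulation we may assume $\tau=0$. Write $\bv=P^\perp\bu(0)=\bu(0)-V\bm\alpha$, and take $J=\lfloor\epsilon n/4\rfloor+2$. For $0\le r\le n+1-J$ put
\[
v_r'=v_r-\frac1J\sum_{l=0}^{J-1}v_{r+l}=-\frac1{\sqrt{n+1}}\sum_i\alpha_i\big(1-F_J(\tau_i)\big)e(r\tau_i).
\]
Then $\|\bv'\|_2\le2\|\bv\|_2$. There are at least $(1-\epsilon/4)n$ values of $r$, while $\Delta^{-1}\le(1-\epsilon/2)n$. By \eqref{eq-sieve},
\[
4\|\bv\|_2^2\ge\frac\epsilon8\sum_i|\alpha_i|^2\,|1-F_J(\tau_i)|^2 .
\]
Let $d=\min\{1,n\operatorname{dist}(0,\mT)\}$. Since $J\ge\epsilon n/4$, \eqref{eq-filter} gives $|1-F_J(\tau_i)|\ge c\epsilon d$ for all $i$. Hence $d\|\bm\alpha\|_2\le C\epsilon^{-3/2}\|\bv\|_2$. Finally, $1=\|\bu(0)\|_2\le\|\bv\|_2+\sqrt2\|\bm\alpha\|_2$. Multiplying by $d\le1$ gives $d\le C\epsilon^{-3/2}\|\bv\|_2$. \qed

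\subsection{Proof of the Kernel Bounds \eqref{eq-fejer}}
We have $K=|F_{n+1}|^2$. Summation by parts gives $|F_{n+1}^{(r)}(\tau)|\le Cn^r\min\{1,(n|\tau|)^{-1}\}$ for $r\le3$, and the product rule gives the first bound.

For the second bound, $K(\tau)\le1/4$ when $|\tau|\ge1/(n+1)$. When $|\tau|\le1/(n+1)$, write
\[
1-K(\tau)=\sum_{|\ell|\le n}\frac{n+1-|\ell|}{(n+1)^2}\big(1-\cos2\pi\ell\tau\big).
\]
The terms with $|\ell|\le(n+1)/2$ have $1-\cos2\pi\ell\tau\ge8\ell^2\tau^2$, and together they contribute at least $cn^2\tau^2$. \qed

\end{document}
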